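\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bG{{\mathbb G}}
\def\bmu{{\boldsymbol\mu}}
\def\cU{{\mathcal U}}
\def\cK{{\mathcal K}}
\def\cF{{\mathcal F}}
\def\m{{\mathfrak m}}
\def\d{\delta_p}
\def\dd{\delta_q}
\def\D{\{\d,\dd\}}
\def\ra{\rightarrow}
\def\la{\leftarrow}
\def\wh{^{\wedge}}

\begin{document}

\title[Diagonalizing arithmetic PDEs]{Diagonalizing arithmetic partial
differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buium and Simanca that describes the
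solutions of a non-degenerate linear arithmetic partial differential equation
on the additive group, the multiplicative group, or an elliptic curve. One
triangular change of coordinates, defined in the same way for all these
groups, makes the equation diagonal. The proof needs neither the
classification of the equations nor the integrality lemmas of Dwork and
Hazewinkel. It also determines exactly which inhomogeneous equations are
solvable.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the arithmetic partial differential equations of Buium
and Simanca \cite{pde}; cf.\ also the survey \cite{survey}, and \cite{char}
for the ordinary case. The unknown is a point of an algebraic group $G$ whose
coordinates are power series in $q$ over $R=\widehat{\bZ}_p^{ur}$. A Fermat
quotient $\d$ stands for differentiation in space, and $\dd=q\,d/dq$ stands
for differentiation in time. Our aim is to simplify the proof of the theorem
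that describes the resulting ``flows'' on $G$.

\subsection{Main concepts}
Let $G$ be $\bG_a$, $\bG_m$, or an elliptic curve over $R$. The linear
operators of the theory are the {\it $\D$-characters} of $G$, that is, the
differential operators $\psi$ that are homomorphisms from $G$ to $\bG_a$.
They include analogues of the convection, heat, and wave operators. Each has
a {\it characteristic polynomial} $\mu(\xi_p,\xi_q)$, and is called {\it
non-degenerate} when $\mu(0,0)$ is a unit. The positive and the negative
integer roots of $\mu(0,\xi_q)$ form the sets $\cK_+$ and $\cK_-$ of {\it
characteristic integers}. Boundary values are measured by a character
$\psi_q$, which is the identity for $\bG_a$ and the logarithmic derivative
for the other groups: $B^0_\kappa u$ is the coefficient of $q^\kappa$ in
$\psi_qu$.

\subsection{Main results}
Let $\psi$ be non-degenerate, and let $\cU_{\pm1}$ be the group of solutions
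of $\psi u=0$ in $G(R[[q^{\pm1}]])$ that vanish at $q^{\pm1}=0$. The main
theorem of \cite{pde} asserts that $\cU_{\pm1}$ is a free $R$-module under a
convolution $\star$, that explicit {\it basic series} $u_{\kappa,1}$,
$\kappa\in\cK_\pm$, form a basis, and that every $u\in\cU_{\pm1}$ is
recovered from its boundary values by
$$u=\sum_{\kappa\in\cK_\pm}(B^0_\kappa u)\star u_{\kappa,1}\, .$$
It is proved there one group at a time; cf.\ Theorems 6.10, 7.9, 8.39 and
Corollaries 6.13, 7.12, 8.41 of \cite{pde}. We prove it as Theorem \ref{main}
below, without appeal to any result of \cite{pde}.

The original proof writes $\psi$ in terms of generators supplied by a
classification of characters, solves an auxiliary equation on $\bG_a$, and
exponentiates. Its main difficulty is to show that the exponentials have
coefficients in $R$. For $\bG_m$ this is done with Dwork's Lemma. For
elliptic curves it is done with Hazewinkel's Functional Equation Lemma
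\cite{haze}, in two cases that depend on an arithmetic Kodaira-Spencer class.

We replace all of these steps by one change of coordinates. As coordinates of
$u$ we take
\begin{quote}
the coefficients of $\psi_qu$ at the exponents prime to $p$, and the
coefficients of $\psi u$ at the exponents divisible by $p$.
\end{quote}
This change is triangular. Its $n$-th diagonal entry is $1$ or $n$ when
$p\nmid n$, and $\mu(0,n)$ when $p\mid n$, so it is invertible over $R$. In
the new coordinates the group law is addition, $\psi$ is diagonal, and the
basic series are monomials. The theorem can then be read off. So can the
exact image of $\psi$ (Corollary \ref{image}), for which \cite{pde} gives a
sufficient condition.

\subsection{Concluding remarks}
The only earlier proof that we know is the one in \cite{pde}. The concepts of
\S 2 come from that paper, and so does the observation that the basic series
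partially diagonalize $\psi$. Lemma \ref{symbol} is a form of
\cite[Lemma 4.2]{pde}, and we prove it by the same idea. Induction on
coefficients is the classical way to prove Dwork's Lemma
\cite[Chapter IV]{koblitz}. Linearizing a formal group by applying a
polynomial in Frobenius to its logarithm is classical too; cf.\ Honda
\cite{honda}, and the inverse Artin-Hasse maps in \cite{vv}. What we add is
the splicing of $\psi_q$ with $\psi$ itself, which lets the given equation
supply the integrality of its own solutions.

The theorems of \cite{pde} have supplements on Laurent series solutions and
on stationary solutions. We prove these as well, except for
\cite[Theorem 7.9(3)]{pde}, which is false as stated and which we correct. We
also deduce the two companion theorems on Tate curves. In that last
application only, we take the explicit form of the equations from \cite{pde}.
We do not revisit the construction and classification of characters, or the
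algebraicity and transcendence properties of the basic series.

\subsection{Plan of the paper}
The definitions and the symbol of a character occupy \S 2, and the main
theorem is proved in \S 3. The supplements are in \S 4, and Tate curves are
treated in \S 5.

\section{Main concepts}
In this section we fix notation, attach a symbol to each character, and
define the objects that enter the main theorem.

Let $p$ be an odd prime. Let $R$ be the completed maximal unramified
extension of $\bZ_p$, with Frobenius automorphism $\phi$, residue field $k$,
fraction field $K$, and group of roots of unity $\bmu(R)\simeq k^\times$. For
a series $f=\sum a_nq^n$ we set
$$\Gamma_nf=a_n\, ,\quad \phi f=\sum\phi(a_n)q^{pn}\, ,\quad
\dd f=\sum na_nq^n\, ,\quad \d f=\frac{\phi f-f^p}{p}\, .$$
Then $\dd\phi=p\phi\dd$. A polynomial $M=\sum m_{ij}\xi_p^i\xi_q^j$ over $K$
acts on series by $M(\phi,\dd)=\sum m_{ij}\phi^i\dd^j$.

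We fix a sign, let $I$ be the set of non-zero integers of that sign, and put
$$\m=q^{\pm1}R[[q^{\pm1}]]\, ,\qquad \m_K=q^{\pm1}K[[q^{\pm1}]]\, .$$
Since $\phi$ multiplies exponents by $p$, for $f\in\m_K$ and $n\in I$ we have
\begin{equation}\label{coeff}
\Gamma_nM(\phi,\dd)f=M(0,n)\,\Gamma_nf\quad
\text{if $p\nmid n$, or if $\Gamma_mf=0$ for all $|m|<|n|$.}
\end{equation}

Let $G$ be $\bG_a$, $\bG_m$, or an elliptic curve over $R$, and let $T$ be
the usual coordinate at the origin ($y$, $y-1$, or $-x/y$, respectively). Let
$\cF$ be the formal group law, $l(T)=T+\cdots\in K[[T]]$ its logarithm, and
$e$ the compositional inverse of $l$. We use the standard facts
\cite[Chapter IV]{sil} that
$$l(\cF(T,T'))=l(T)+l(T')\, ,\qquad dl/dT\in R[[T]]\, .$$
The coordinate $T$ identifies the kernel $G(\m)$ of
$G(R[[q^{\pm1}]])\ra G(R)$ with the set $\m$ under the law $\cF$. Put
$\epsilon=0$ for $\bG_a$ and $\epsilon=1$ for the other groups. In the
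coordinate $T$, the character $\psi_q$ is given by
\begin{equation}\label{psiq}
\psi_qu=\dd^{\,\epsilon}\,l(u)\, .
\end{equation}
By the two facts above, this is a homomorphism $G(\m)\ra(\m,+)$.

A {\it $\D$-character} $\psi$ of order $r$ is a family of homomorphisms
$G(S^0)\ra(S^r,+)$, functorial in the prolongation sequence
$S^0\ra S^1\ra\cdots$ of $p$-adically complete $R$-algebras
\cite[\S 2]{pde}. We only need sequences without $p$-torsion. For these, the
structure consists of Frobenius lifts $\phi:S^n\ra S^{n+1}$ extending that of
$R$, and $R$-derivations $\dd:S^n\ra S^{n+1}$, compatible as $n$ varies and
satisfying $\dd\phi=p\phi\dd$. One example is $S^n=R[[q^{\pm1}]]$. Another is
$S^n=R[[T_{ij}\mid i+j\le n]]$, where $T_{00}=T$ and the operators are the
continuous ones with
$$\phi T_{ij}=T_{ij}^p+pT_{i+1,j}\, ,\quad \dd T_{0j}=T_{0,j+1}\, ,\quad
\dd T_{i+1,j}=\phi\dd T_{ij}-T_{ij}^{p-1}\dd T_{ij}\, .$$
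The value of $\psi$ at the point $T\in G(R[[T]])$ is a series $\Psi\in S^r$,
the {\it expansion} of $\psi$. For $u\in\m$, the substitution
$T_{ij}\mapsto\d^i\dd^ju$ commutes with $\phi$ and $\dd$, so it sends $\Psi$
to $\psi u$. In particular $\Psi$ has no constant term, and $\psi$ restricts
to a homomorphism $G(\m)\ra(\m,+)$.

\begin{lemma}\label{symbol}
There is a unique $L\in K[\xi_p,\xi_q]$ such that $\Psi=L(\phi,\dd)\,l(T)$.
Moreover, $L(p\xi_p,\xi_q)\in R[\xi_p,\xi_q]$.
\end{lemma}

{\it Proof}. The series $X_{ij}=\phi^i\dd^jl(T)$ equals $p^iT_{ij}$ plus
terms of degree at least two. Hence the $X_{ij}$ with $i+j\le r$ are formal
coordinates over $K$, and $\Psi=P(X)$ for a unique power series $P$. Take a
second set of variables $T'_{ij}$. The substitution
$T_{ij}\mapsto\d^i\dd^j\cF(T,T')$ commutes with $\phi$ and $\dd$, so it sends
$X_{ij}$ to $X_{ij}+X'_{ij}$. As $\psi$ is a functorial homomorphism, we get
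$P(X+X')=P(X)+P(X')$. Thus $P(2X)=2P(X)$, so $P$ is a linear form
$\sum a_{ij}X_{ij}$, and $L=\sum a_{ij}\xi_p^i\xi_q^j$. Finally, $p^ia_{ij}$
is the coefficient of $T_{ij}$ in $\Psi$, so it lies in $R$. \qed
\medskip

It follows that, for $u\in\m$,
\begin{equation}\label{psi}
\psi u=L(\phi,\dd)\,l(u)\, .
\end{equation}
We use (\ref{psiq}) and (\ref{psi}) to extend $\psi_q$ and $\psi$ to maps
$\m_K\ra\m_K$. In the language of \cite{pde}, $pL$ is the Picard-Fuchs symbol
of $\psi$, and $L(p\xi_p,\xi_q)$ is its Fr\'echet symbol.

\begin{definition}
The {\it characteristic polynomial} of $\psi$ is
$\mu=\sum\mu_{ij}\xi_p^i\xi_q^j:=L(p^\epsilon\xi_p,\xi_q)$. We abbreviate
$$\chi(\xi):=\mu(0,\xi)=L(0,\xi)\in R[\xi]\, ,$$
and call $\psi$ {\it non-degenerate} if $\chi(0)\in R^\times$. The integer
roots of $\chi$ are the {\it characteristic integers}, and $\cK_\pm$ is the
set of those that lie in $I$. The {\it boundary values} of $u$ are
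$B^0_\kappa u=\Gamma_\kappa\psi_qu$, and we write
$B^0_\pm u=(B^0_\kappa u)_{\kappa\in\cK_\pm}$.
\end{definition}

Assume that $\psi$ is non-degenerate. Then
\begin{equation}\label{unit}
\chi(n)\in R^\times\quad\text{whenever $p\mid n$}\, ,
\end{equation}
so the characteristic integers are prime to $p$ and finite in number.

\begin{definition}
Let $\kappa\in I$ be prime to $p$, and let $\alpha\in R$. Define
$v_{\kappa,\alpha}=\sum_{m\ge0}b_mq^{\kappa p^m}$ by $b_0=\alpha$ and
$$\chi(\kappa p^m)\,b_m=-\sum_{s=1}^m\sum_{j\ge0}
\mu_{sj}(\kappa p^{m-s})^j\phi^s(b_{m-s})\, ,\qquad m\ge1\, .$$
The {\it basic series} is
$u_{\kappa,\alpha}=e(\dd^{-\epsilon}v_{\kappa,\alpha})\in\m_K$, where
$\dd^{-1}v=\int v\,dq/q$.
\end{definition}

These are the series denoted by $u_{a,\kappa,\alpha}$, $u_{m,\kappa,\alpha}$,
$u_{E,\kappa,\alpha}$ in \cite{pde}, written in the coordinate $T$. The
recursion just says that
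$\mu(\phi,\dd)v_{\kappa,\alpha}=\chi(\kappa)\alpha q^\kappa$. Since
$L(\phi,\dd)\dd^{-\epsilon}=\dd^{-\epsilon}\mu(\phi,\dd)$ on $\m_K$, we have
\begin{equation}\label{basic}
\psi_qu_{\kappa,\alpha}=v_{\kappa,\alpha}\, ,\qquad
\psi u_{\kappa,\alpha}=\kappa^{-\epsilon}\chi(\kappa)\alpha q^\kappa\, .
\end{equation}

\begin{definition}
Let $\zeta\in\bmu(R)$ act on the group $G(\m)$ by $u(q)\mapsto u(\zeta q)$.
This action extends, by linearity and continuity, to the $p$-adic completion
$\bZ\bmu(R)\wh$ of the group ring. It is called {\it convolution}, and
written $f\star u$. For $n\in\bZ$, let $f\mapsto f^{(n)}$ be the ring
homomorphism $\bZ\bmu(R)\wh\ra R$ induced by $\zeta\mapsto\zeta^n$.
\end{definition}

For $n\neq0$ this homomorphism is onto, because $\zeta\mapsto\zeta^n$ maps
$\bmu(R)$ onto itself and every element of $R$ has a Teichm\"uller expansion.

\section{Groups over $R$}
Here we prove the main theorem, for all the groups $G$ at once. Let $\psi$ be
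a non-degenerate $\D$-character of $G$, and define $\Phi:\m_K\ra\m_K$ by
$$\Phi u=\sum_{p\,\nmid\, n}(\Gamma_n\psi_qu)\,q^n+
\sum_{p\,\mid\, n}(\Gamma_n\psi u)\,q^n\, .$$

\begin{lemma}\label{diag}
The map $\Phi$ is bijective, and it restricts to a group isomorphism
$G(\m)\ra(\m,+)$. For all $u\in\m_K$ and $n\in I$ we have
\begin{equation}\label{normal}
\Gamma_n\psi u=d_n\,\Gamma_n\Phi u\, ,\qquad
d_n=\begin{cases}n^{-\epsilon}\chi(n)&\text{if $p\nmid n$}\, ,\\
1&\text{if $p\mid n$}\, .\end{cases}
\end{equation}
\end{lemma}

{\it Proof}. Both $\psi_q$ and $\psi$ restrict to homomorphisms $G(\m)\ra\m$,
hence so does $\Phi$.

Let $u=\sum a_nq^n\in\m_K$, and put $u_{<n}=\sum_{|m|<|n|}a_mq^m$. As
$l(T)=T+\cdots$, the series $l(u)-l(u_{<n})$ is $a_nq^n$ plus terms whose
exponents have larger absolute value. Applying (\ref{coeff}) to it, we obtain
$$\Gamma_n\Phi u=c_na_n+\Gamma_n\Phi(u_{<n})\, ,\qquad
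c_n=\begin{cases}n^\epsilon&\text{if $p\nmid n$}\, ,\\
\chi(n)&\text{if $p\mid n$}\, .\end{cases}$$
By (\ref{unit}), every $c_n$ is a unit of $R$. Given $w\in\m_K$, the equation
$\Phi u=w$ is therefore the recursion
$$a_n=c_n^{-1}\bigl(\Gamma_nw-\Gamma_n\Phi(u_{<n})\bigr)\, ,$$
which has exactly one solution. Suppose that $w\in\m$. If $u_{<n}\in\m$, then
$\Phi(u_{<n})\in\m$, and so $a_n\in R$. By induction on $|n|$ we get
$u\in\m$. This proves the first assertion.

For $p\mid n$, (\ref{normal}) holds by definition. For $p\nmid n$,
(\ref{coeff}) gives $\Gamma_n\psi u=\chi(n)\Gamma_nl(u)$ and
$\Gamma_n\Phi u=n^\epsilon\Gamma_nl(u)$. \qed

\begin{theorem}[Buium-Simanca]\label{main}
Let $G$ be $\bG_a$, $\bG_m$, or an elliptic curve over $R$. Let $\psi$ be a
non-degenerate $\D$-character of $G$, and let $\cU_{\pm1}$ be its kernel in
$G(q^{\pm1}R[[q^{\pm1}]])$.
\begin{enumerate}
\item For every $\kappa\in I$ prime to $p$, the basic series
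$u_{\kappa,\alpha}$ have coefficients in $R$, and
$\alpha\mapsto u_{\kappa,\alpha}$ is an injective homomorphism $R\ra G(\m)$.
\item There is a decomposition as an internal direct sum
$$\cU_{\pm1}=\bigoplus_{\kappa\in\cK_\pm}
\{u_{\kappa,\alpha}\mid\alpha\in R\}\, .$$
\item On the summand of index $\kappa$, convolution factors through the
surjection $f\mapsto f^{(\kappa)}$ onto $R$. With the resulting action of
$R$, again written $\star$, the group $\cU_{\pm1}$ is a free $R$-module with
basis $\{u_{\kappa,1}\mid\kappa\in\cK_\pm\}$.
\item The map $B^0_\pm:\cU_{\pm1}\ra R^{\cK_\pm}$ is an isomorphism of
$R$-modules, and every $u\in\cU_{\pm1}$ satisfies
$u=\sum_{\kappa\in\cK_\pm}(B^0_\kappa u)\star u_{\kappa,1}$.
\end{enumerate}
\end{theorem}

{\it Proof}. By (\ref{basic}) we have
$$\Phi u_{\kappa,\alpha}=\alpha q^\kappa\, ,$$
so assertion 1 follows from Lemma \ref{diag}. Since $d_n=0$ exactly when
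$n\in\cK_\pm$, the same Lemma shows that $\Phi$ maps $\cU_{\pm1}$
isomorphically onto $\bigoplus_{\kappa\in\cK_\pm}Rq^\kappa$. This is
assertion 2.

For $\zeta\in\bmu(R)$ we have $\phi(\zeta)=\zeta^p$. So the substitution
$q\mapsto\zeta q$ commutes with $\phi$, as well as with $\dd$ and $l$, and
hence with $\Phi$. Thus
$$\Gamma_n\Phi(f\star u)=f^{(n)}\,\Gamma_n\Phi u$$
for $f\in\bZ\bmu(R)$. Both sides are additive in $f$, so for
$f\in\bZ\bmu(R)\wh$ they agree modulo every power of $p$, and are equal. In
particular $f\star u_{\kappa,\alpha}=u_{\kappa,f^{(\kappa)}\alpha}$, that is,
$\beta\star u_{\kappa,\alpha}=u_{\kappa,\beta\alpha}$ for $\beta\in R$. This
gives assertion 3. It also gives assertion 4, because
$B^0_\kappa=\Gamma_\kappa\Phi$ for $\kappa\in\cK_\pm$. \qed
\medskip

The inhomogeneous equation is settled by the same Lemma.

\begin{corollary}\label{image}
Let $\psi$ be as in Theorem {\rm \ref{main}}, and let $g\in\m$. The equation
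$\psi u=g$ has a solution in $G(\m)$ if, and only if,
$\Gamma_ng\in\chi(n)R$ for all $n\in I$ prime to $p$. In that case there is
exactly one solution with any prescribed value of $B^0_\pm u$.
\end{corollary}

{\it Proof}. In terms of $w=\Phi u\in\m$, the equation reads
$d_n\Gamma_nw=\Gamma_ng$, $n\in I$. \qed
\medskip

The existence results of \cite{pde} assume that $\Gamma_ng=0$ unless
$n\chi(n)\in R^\times$.

\begin{example}
Let $\cU_\pm$ and $\cU_0$ be the kernels of $\psi$ in $G(R[[q^{\pm1}]])$ and
in $G(R)$. Functoriality for $R\ra R[[q^{\pm1}]]\ra R$ gives
$\cU_\pm=\cU_0\oplus\cU_{\pm1}$. The arithmetic heat ($s=1$) and wave ($s=2$)
operators on an elliptic curve have
$$L=\xi_q^s+\frac{\lambda}{p}(\xi_p^2+\gamma_1\xi_p+p\gamma_0)\, ,\qquad
\lambda,\gamma_0\in R^\times\, ,\quad\gamma_1\in R\, .$$
Here $\chi(\xi)=\xi^s+\lambda\gamma_0$. So one of $\cU_+$, $\cU_-$ is larger
than $\cU_0$ exactly when $-\lambda\gamma_0$ is the $s$-th power of an
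integer. This is the ``quantization'' that singles out the canonical flows of
\cite{pde}.
\end{example}

\section{Additive and multiplicative groups}
We turn to the supplementary assertions in \cite[Theorems 6.10 and 7.9]{pde}.
Let $R((q))\wh$ be the ring of series $\sum_{n\in\bZ}a_nq^n$ over $R$ with
$a_n\ra0$ as $n\ra-\infty$, and define $R((q^{-1}))\wh$ symmetrically. The
kernels of $\psi$ on the points of $G$ over these two rings are denoted by
$\cU_\ra$ and $\cU_\la$. We split a series as $f=f_-+f_0+f_+$ according to
the sign of the exponents. Every operator $M(\phi,\dd)$ respects this
splitting.

\begin{lemma}\label{laurent}
Let $M\in R[\xi_p,\xi_q]$ and $f\in R((q))\wh$ satisfy $M(\phi,\dd)f=0$.
\begin{enumerate}
\item If $\Gamma_nf=0$ for every positive integer $n$ with $M(0,n)=0$, then
$f_+=0$. The same holds for negative integers and $f_-$.
\item If $M\equiv a(\xi_q)+b\xi_p$ mod $p$, with $a\in R[\xi_q]$ and
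$b\in R^\times$, then $f_-=0$.
\end{enumerate}
\end{lemma}

{\it Proof}. For assertion 1, apply (\ref{coeff}) to the first non-zero term
of $f_\pm$. For assertion 2, suppose that $f_-\ne0$. After dividing $f_-$ by
a power of $p$, we may assume that its reduction mod $p$ is a polynomial in
$q^{-1}$ of degree $d\ge1$. Then the coefficient of $q^{-pd}$ in
$M(\phi,\dd)f_-$ is a unit, a contradiction. \qed

\begin{proposition}
Let $\psi=\mu(\phi,\dd)$, $\mu\in R[\xi_p,\xi_q]$, be a character of $\bG_a$.
Then $\cU_\ra+\cU_\la=\cU_++\cU_-$ in the group of two-sided series. If there
are no characteristic integers, then $\cU_\ra=\cU_\la=\cU_0$.
\end{proposition}

{\it Proof}. If $u$ is a solution, then so are $u_-$, $u_0$, $u_+$. This
proves the first claim. The second follows from Lemma \ref{laurent}(1) and
its mirror image. \qed
\medskip

For $\bG_m$ we regard points as units $u$, so that $\psi_qu=\dd u/u$. Put
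$\psi_pu=p^{-1}\log(\phi u/u^p)$. The non-degenerate characters of $\bG_m$
are defined in \cite{pde} as those of the form
\begin{equation}\label{gm}
\psi=\nu(\phi,\dd)\psi_q+\lambda(\phi)\psi_p\, ,\qquad
\nu\in R[\xi_p,\xi_q]\, ,\quad\lambda\in R[\xi_p]\, ,\quad
\lambda(0)\in R^\times\, .
\end{equation}
Their characteristic polynomial is
$\mu=\nu(p\xi_p,\xi_q)\xi_q+\lambda(p\xi_p)(\xi_p-1)$.

\begin{proposition}\label{mult}
Let $\psi$ be as in {\rm (\ref{gm})}, and let $\cU_\sim$ be its kernel in
$R^\times q^{\bZ}$.
\begin{enumerate}
\item We have $\cU_\ra=\cU_\sim\cdot\cU_1$ and
$\cU_\la=\cU_\sim\cdot\cU_{-1}$.
\item We have $\cU_0/\bmu(R)\simeq\ker(\lambda(\phi):R\ra R)$. This group is
trivial if, and only if, the polynomial $\lambda$ is constant mod $p$.
\end{enumerate}
\end{proposition}

{\it Proof}. From $\dd\psi_p=(\phi-1)\psi_q$ we get
$\dd\psi=\mu(\phi,\dd)\psi_q$. Let $u\in\cU_\ra$. By Theorem \ref{main}(4),
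after dividing $u$ by an element of $\cU_1$ we may assume that
$\Gamma_\kappa\psi_qu=0$ for all $\kappa\in\cK_+$. The two parts of Lemma
\ref{laurent}, with $M=\mu$, then show that $\psi_qu\in R$. So $u$ is an
eigenvector of $\dd$, hence a monomial, and $u\in\cU_\sim$. The case of
$\cU_\la$ is symmetric.

Next, $R^\times=\bmu(R)\times\exp(pR)$, the map $\psi_p$ kills $\bmu(R)$, and
$\psi_p(\exp(pa))=\phi a-pa$. Thus $\psi_p$ induces an isomorphism
$R^\times/\bmu(R)\ra R$. As $\psi_q$ kills $R^\times$, we obtain the
isomorphism in assertion 2. If $\lambda$ is constant mod $p$, then
$\lambda(\phi)$ is injective mod $p$, hence injective. Otherwise
$\lambda(\phi)$ acts on the algebraically closed field $k$ as a separable
additive polynomial of degree greater than one. This map is onto and has a
non-zero root, and the root lifts to $R$ by successive approximation. \qed

\begin{remark}
Assertion 2 corrects \cite[Theorem 7.9(3)]{pde}, where $\cU_0=\bmu(R)$ is
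claimed for every non-degenerate $\psi$. For instance, the non-degenerate
character $\psi_q+(1-\phi)\psi_p$ vanishes at $1+p$.
\end{remark}

\section{Tate curves}
We finish by applying Theorem \ref{main} to recover
\cite[Theorems 8.21 and 8.25]{pde}. Let $p\ge5$, let $A=R((q))\wh$, and let
$E/A$ be the Tate curve with parameter $\beta q$, $\beta\in R^\times$. Those
theorems concern three particular characters of $E$, whose description we
take from \cite[Proposition 8.14]{pde}. Their expansions are
$$\psi^1_{pq}=\Bigl(\eta\dd-\gamma\,\frac{\phi-p}{p}\Bigr)l\, ,\qquad
\psi^2_q=\gamma\dd^2\,l\, ,\qquad
\psi^2_p=(\eta\phi-\eta^\phi)\,\frac{\phi-p}{p}\,l\, ,$$
where $\eta\in R$ and $\gamma\in\bZ_p^\times$ are the arithmetic and
geometric Kodaira-Spencer classes, and $\eta^\phi=\phi(\eta)$. They satisfy
\begin{align}
\gamma\dd^2\psi^1_{pq}&=(\eta\dd-p\gamma\phi+\gamma)\psi^2_q\, ,
\label{rel1}\\
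\psi^2_q+\kappa^3\psi^2_p&=-\kappa(\dd-\kappa\phi+\kappa)\psi^1_{pq}
\qquad\text{if $\eta=-\gamma/\kappa$, $\kappa\in\bZ$}\, ,\label{rel2}
\end{align}
as one checks on the expansions using $\dd\phi=p\phi\dd$.

The formal group of $E$ is defined over $R[[q]]$. Let $E_1(A)\subset E(A)$ be
the group of its points with $T\in qR[[q]]$. The expansions do compute the
values of the characters on $E_1(A)$. Indeed, modulo $p^N$ and after
multiplication by a power of $q$, each character is a polynomial over
$R[[q]]$ in the $\d^i\dd^j$ of the affine coordinates $T$ and
$-1/y\in R[[q,T]]$, and this commutes with $q$-adically convergent
substitution.

Tate uniformization \cite[Chapter V]{sil2} provides a change of variable
$T=t+\cdots\in R[[q,t]]$ with $l(T)=\log(1+t)$. It identifies $E_1(A)$ with
$\bG_m(qR[[q]])$, and $\psi^1_{pq}$ with the non-degenerate character
$\eta\psi_q-\gamma\psi_p$, for which $\chi(\xi)=\eta\xi+\gamma$. We write
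$u_{\kappa,\alpha}\in E_1(A)$ for the corresponding basic series.

\begin{theorem}
Let $\lambda\in R$, and let $\cU^1_\ra$ and $\cU^2_\ra$ be the kernels in
$E(A)$ of $\psi^1_{pq}$ and of $\psi^2_q+\lambda\psi^2_p$. Put
$\cU^i_0=\cU^i_\ra\cap\ker\psi^2_q$ and $\cU^i_1=\cU^i_\ra\cap E_1(A)$.
\begin{enumerate}
\item Suppose that $\eta/\gamma=-1/\kappa$ for an integer $\kappa\ge1$,
necessarily prime to $p$. Then
$$\cU^i_1=\{u_{\kappa,\alpha}\mid\alpha\in R\}\, ,\qquad
\cU^i_\ra=\cU^i_0+\cU^i_1$$
for $i=1$, and also for $i=2$ when $\lambda=\kappa^3$.
\item If $\eta/\gamma$ is not of this form, then $\cU^1_1=0$. If
$-\lambda\eta^\phi/\gamma$ is not the square of an integer, then $\cU^2_1=0$.
\end{enumerate}
\end{theorem}

{\it Proof}. Both descriptions of $\cU^1_1$ are Theorem \ref{main} for
$\bG_m$. If $0\ne u\in\cU^2_1$ and $n$ is the first exponent of $l(u)$, then
$\gamma n^2+\lambda\eta^\phi=0$ by (\ref{coeff}). This completes assertion 2.

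In the situation of assertion 1, let $u\in\cU^i_\ra$. We claim that
$\psi^1_{pq}u\in R$. This is trivial for $i=1$. For $i=2$ it follows from
(\ref{rel2}) and the two parts of Lemma \ref{laurent}, with
$M=\xi_q-\kappa\xi_p+\kappa$. Since $\psi^1_{pq}$ maps $E_1(A)$ into
$qR[[q]]$, the claim and (\ref{rel2}) give $\cU^2_1=\cU^1_1$.

It remains to decompose $u$. We have
$\Gamma_\kappa\psi^2_qu_{\kappa,\alpha}=\gamma\kappa\alpha$. So, after
subtracting some $u_{\kappa,\alpha}$ from $u$, we may assume that
$f=\psi^2_qu$ has $\Gamma_\kappa f=0$. By the claim and (\ref{rel1}),
$(\eta\dd-p\gamma\phi+\gamma)f=0$. Lemma \ref{laurent}(1) gives $f\in R$, and
then $f=p\phi f$ forces $f=0$. Hence $u\in\cU^i_0$. \qed

\end{document}
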